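# A direct proof of the contraction bound for locally private mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asoodeh and Zhang proved that the KL, $\chi^2$ and squared Hellinger contraction coefficients of an $\varepsilon$-locally differentially private mechanism are equal and are at most $\tanh^2(\varepsilon/2)$. We give a short, self-contained proof on arbitrary measurable spaces. The bound follows from one pointwise inequality and Jensen's inequality, with no reduction to binary inputs and no optimization. The equalities follow from a second use of Jensen's inequality and a limit. The same method proves their second theorem with the constant $4$ improved to $2$.

## 1. The theorem

Let $K$ be a Markov kernel between arbitrary measurable spaces, and write $\mu K(A)=\int K(A|x)\,\mu(dx)$. Fix $\varepsilon\ge0$ and put
$$
\lambda=e^\varepsilon,\qquad t=\frac{\lambda-1}{\lambda+1}.
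$$
The kernel is *$\varepsilon$-locally differentially private* ($\varepsilon$-LDP) if $K(A|x)\le\lambda K(A|x')$ for all inputs $x,x'$ and all measurable sets $A$.

For probability measures $P\ll Q$ with $L=dP/dQ$, let
$$
\chi^2(P\|Q)=\mathbb E_Q(L-1)^2,\qquad
\mathrm{KL}(P\|Q)=\mathbb E_Q(L\log L-L+1).
$$
Both are infinite if $P\not\ll Q$. For any $P,Q$, let $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The contraction coefficient of $K$ for a divergence $D$ is
$$
\eta_D(K)=\sup_{P,Q:\ 0<D(P\|Q)<\infty}\frac{D(PK\|QK)}{D(P\|Q)}.
$$

**Theorem 1** (Asoodeh and Zhang [2, Theorem 1]). *For every $\varepsilon\ge 0$ and every $\varepsilon$-LDP kernel $K$,*
$$
\eta_{\mathrm{KL}}(K)=\eta_{\chi^2}(K)=\eta_{H^2}(K)\le\left(\frac{e^\varepsilon-1}{e^\varepsilon+1}\right)^2 .
$$
*Binary randomized response attains the bound.*

### Previous proofs

The proof in [2] has five ingredients:

1. Ordentlich and Polyanskiy's theorem that the supremum may be restricted to two input points [11], which is stated for countable input alphabets.
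2. A bound on $\eta_{\mathrm{KL}}$ for a two-input channel in terms of the Hellinger distance between its rows [12].
3. A representation of Hellinger distance as an integral of hockey-stick divergences [13].
4. A linear program for the largest total variation distance between two rows.
5. The theorem that all nonlinear operator convex functions give the same contraction coefficient [4].

Ghazi and Issa [7, Theorem 5] refined the KL bound under an additional total variation constraint. Their proof also starts from ingredient 1. Vandenbroucque, Esposito and Gastpar [14, Theorem 14] showed that binary randomized response is extremal among discrete $\varepsilon$-LDP channels for Rényi divergences of every order. Order one gives the KL bound.

The shortest route I know through this literature is as follows. Reduce to two inputs [11]. Simulate the resulting channel from binary randomized response [10] and apply data processing. Insert the contraction coefficient of the binary symmetric channel [1], and then cite [4] for the equalities. This replaces ingredients 2–4, but it still needs an extreme-point argument, a simulation, the solution of the binary case, and the equality theorem.

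### What is new

The contribution is a proof that uses none of these results. On finite alphabets, the whole proof of the $\chi^2$ bound is this. The positive and negative parts of $P-Q$ have equal mass, so by privacy their images under $K$ are within a factor $\lambda$ at every output. Equivalently,
$$
|PK-QK|\le t\,|P-Q|K .
$$
Hence, by Cauchy–Schwarz,
$$
\chi^2(PK\|QK)
\le t^2\sum_z\frac{\big(\sum_x|P(x)-Q(x)|K(z|x)\big)^2}{\sum_xQ(x)K(z|x)}
\le t^2\sum_{z,x}\frac{(P(x)-Q(x))^2}{Q(x)}K(z|x)
=t^2\chi^2(P\|Q).
$$

Section 2 gives this argument in general. Section 3 proves the equalities by writing KL and $H^2$ each as a single $\chi^2$-divergence between reweighted measures. These two sections are the complete proof of Theorem 1. They use only conditional expectation, the Jensen and Cauchy–Schwarz inequalities, Taylor's formula and dominated convergence. Section 4 gives two by-products.

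Several ideas have precedents. Duchi, Jordan and Wainwright [5] also split $P-Q$ into its positive and negative parts to bound $|PK-QK|$ pointwise. Their bound is in terms of the number $\mathrm{TV}(P,Q)$, whereas keeping the measure $|P-Q|$ gives the sharp constant. The passage from a ratio bound $\lambda$ to the factor $t$ is familiar from the Birkhoff–Hopf theory of positive operators [3, 8]. The equalities themselves are classical [4], and the limiting argument and Taylor formula in Section 3 are standard (see [4, 12]). I have not found the direct proof of Section 2, or the reweighting step of Section 3, in the literature.

## 2. The bound

Given $Q$, draw $X\sim Q$ and then $Z\sim K(\cdot|X)$. For $g\in L^1(Q)$, write $\mathbb E g$ for $\mathbb E g(X)$, and set
$$
Tg=\mathbb E[g(X)\mid Z],
$$
regarded as a function of $Z$. Then $Tg$ is the density of $(gQ)K$ with respect to $QK$, because
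$$
(gQ)K(A)=\mathbb E[g(X)\mathbf 1_A(Z)]=\mathbb E[Tg\cdot\mathbf 1_A(Z)].
$$

Now let $K$ be $\varepsilon$-LDP. Integrating the definition against $\mu(dx)\,\nu(dx')$ gives
$$
\mu K\le\lambda\,\nu K\quad\text{for finite nonnegative measures $\mu,\nu$ of equal mass.}\tag{1}
$$

**Lemma 2.** *If $K$ is $\varepsilon$-LDP and $\mathbb Eg=0$, then $|Tg|\le t\,T|g|$ almost surely.*

*Proof.* The measures $g_+Q$ and $g_-Q$ have equal mass. By (1), the densities $a=Tg_+$ and $b=Tg_-$ satisfy $a\le\lambda b$ and $b\le\lambda a$. These two inequalities rearrange to
$$
|a-b|\le t\,(a+b).\tag{2}
$$
Finally, $a-b=Tg$ and $a+b=T|g|$. ∎

Suppose $\chi^2(P\|Q)<\infty$ and take $g=dP/dQ-1$. By Lemma 2 and Jensen's inequality,
$$
\chi^2(PK\|QK)=\mathbb E(Tg)^2\le t^2\,\mathbb E(T|g|)^2\le t^2\,\mathbb Eg^2=t^2\chi^2(P\|Q).\tag{3}
$$
Thus $\eta_{\chi^2}(K)\le t^2$.

For sharpness, let $K$ be randomized response on $\{-1,1\}$, which keeps its input with probability $\lambda/(\lambda+1)$ and flips it otherwise. Let $Q$ be uniform and let $P$ be the point mass at $1$. Then $g(X)=X$ and $Tg=tZ$, so equality holds in (3).

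## 3. The equalities

Privacy plays no role in this section. For a continuous concave function $w:[0,\infty)\to[1,\infty)$, and $P\ll Q$ with $L=dP/dQ$, define
$$
D_w(P\|Q)=\mathbb E\,\frac{(L-1)^2}{w(L)} .
$$

**Lemma 3.** *For every Markov kernel $K$ and every such $w$, we have $\eta_{D_w}(K)=\eta_{\chi^2}(K)$, the suprema being over pairs $P\ll Q$.*

*Proof.* Write $g=L-1$ and $\eta=\eta_{\chi^2}(K)$.

*Upper bound.* Suppose $D_w(P\|Q)<\infty$, and put $W=w(L)$. This is integrable because $w$ lies below an affine function. Since $W\ge1$, $g\ge-1$ and $\mathbb Eg=0$, the measures
$$
\mu=(W+g)Q,\qquad \nu=WQ
$$
are nonnegative and have the same finite, positive mass. The expression $\chi^2(\mu\|\nu)=\int(d\mu/d\nu-1)^2\,d\nu$ scales linearly with that mass, so $\chi^2(\mu K\|\nu K)\le\eta\,\chi^2(\mu\|\nu)$. Jensen's inequality gives $TW\le w(TL)$. Therefore
$$
D_w(PK\|QK)=\mathbb E\frac{(Tg)^2}{w(TL)}
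\le\mathbb E\frac{(Tg)^2}{TW}
=\chi^2(\mu K\|\nu K)
\le\eta\,\chi^2(\mu\|\nu)
=\eta\,D_w(P\|Q).
$$

*Lower bound.* Suppose $0<\chi^2(P\|Q)<\infty$, and let $P_s=Q+s(P-Q)$ for $0<s\le 1$. As $s\downarrow0$,
$$
\frac{D_w(P_sK\|QK)}{D_w(P_s\|Q)}
=\frac{\mathbb E\big[(Tg)^2/w(1+sTg)\big]}{\mathbb E\big[g^2/w(1+sg)\big]}
\longrightarrow\frac{\mathbb E(Tg)^2}{\mathbb Eg^2}
=\frac{\chi^2(PK\|QK)}{\chi^2(P\|Q)} .
$$
Dominated convergence applies because $w\ge1$ and $\mathbb E(Tg)^2\le\mathbb Eg^2<\infty$. Hence $\eta_{D_w}(K)\ge\eta$. ∎

It remains to identify the two weights.

**Hellinger.** For $P\ll Q$ we have $H^2=D_w$ with
$$
w(u)=(1+\sqrt u)^2=1+2\sqrt u+u,
$$
which is continuous, concave and at least $1$. Pairs with $P\not\ll Q$ do not increase the coefficient. Indeed, $P\ll P_s$, so
$$
H^2(PK,P_sK)\le\eta_{\chi^2}(K)\,H^2(P,P_s),
$$
and dominated convergence as $s\downarrow0$ gives the same inequality for $(P,Q)$.

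**KL.** Taylor's formula at $u=1$ gives, for $u\ge0$,
$$
u\log u-u+1=(u-1)^2\int_0^1\frac{ds}{\ell_s(u)},
\qquad \ell_s(u)=1+\frac{su}{1-s}.
$$
So $\mathrm{KL}=D_w$, where $w(u)=\big(\int_0^1ds/\ell_s(u)\big)^{-1}$ is the harmonic mean of the affine functions $\ell_s\ge1$. This $w$ is continuous and at least $1$. It is concave because Cauchy–Schwarz expresses it as a minimum of affine functions:
$$
w(u)=\min\Big\{\int_0^1h(s)^2\,\ell_s(u)\,ds\ :\ h\ge0,\ \int_0^1h=1\Big\},
$$
with the minimum attained at $h(s)=w(u)/\ell_s(u)$.

Lemma 3 now gives $\eta_{\mathrm{KL}}(K)=\eta_{\chi^2}(K)=\eta_{H^2}(K)$. Together with Section 2, this proves Theorem 1. ∎

## 4. Two by-products

### Other exponents

Replacing the square in (3) by a $p$th power, with $1\le p<\infty$, gives
$$
\mathbb E_{QK}\left|\frac{d(PK)}{d(QK)}-1\right|^p\le t^p\,\mathbb E_Q\left|\frac{dP}{dQ}-1\right|^p
$$
for every $\varepsilon$-LDP kernel and all $P\ll Q$. The example in Section 2 gives equality for every $p$. The case $p=1$ is the total variation bound of Kairouz, Oh and Viswanath [9]. So their constant $t$ and the constant $t^2$ of Theorem 1 come from the same pointwise inequality.

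### The second theorem of Asoodeh and Zhang

Put $\Psi=(\lambda-1)^2/\lambda$ and $\delta=\mathrm{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. Theorem 2 of [2] states that every $\varepsilon$-LDP kernel satisfies
$$
\chi^2(PK\|QK)\le\Psi\min\{4\delta^2,\delta\}.
$$
Its proof uses a proposition of Duchi and Ruan [6], an integral representation from [13], and the total variation bound of [9]. Splitting $P-Q$ proves it directly, with a better constant.

**Theorem 4.** *If $K$ is $\varepsilon$-LDP, then for all probability measures $P,Q$,*
$$
\chi^2(PK\|QK)\le\min\left\{\frac{2(\lambda-1)^2}{\lambda+1}\,\delta^2,\ \Psi\delta\right\}\le\Psi\min\{2\delta^2,\delta\}.
$$
*In the last expression, $2$ cannot be replaced by a smaller constant independent of $\varepsilon$.*

*Proof.* Assume $\delta>0$. The Jordan decomposition gives $P-Q=\delta(\mu-\nu)$, where $\mu,\nu$ are probability measures and $\delta\nu\le Q$. By (1), $\mu K$ and $\nu K$ have densities $a$ and $b$ with respect to $QK$, and any two of $a,b,1$ are within a factor $\lambda$ almost surely. Also,
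$$
\mathbb Ea=\mathbb Eb=1,\qquad \delta b\le1,\qquad \chi^2(PK\|QK)=\delta^2\,\mathbb E(a-b)^2 .
$$

For the first bound, note that $|a-b|\le(\lambda-1)\min\{a,b,1\}\le\lambda-1$. As in (2), we also have $|a-b|\le t(a+b)$. Multiplying these and taking expectations gives
$$
\mathbb E(a-b)^2\le2t(\lambda-1)=\frac{2(\lambda-1)^2}{\lambda+1}.
$$

For the second bound, the inequality $(\lambda a-b)(\lambda b-a)\ge0$ rearranges to $(a-b)^2\le\Psi ab$. Hence
$$
\delta^2\,\mathbb E(a-b)^2\le\Psi\delta\,\mathbb E[a\cdot\delta b]\le\Psi\delta .
$$

For the last assertion, take randomized response on three symbols: $K(z|x)=\lambda/(\lambda+2)$ if $z=x$, and $K(z|x)=1/(\lambda+2)$ otherwise. Let $P=(\delta,0,1-\delta)$ and $Q=(0,\delta,1-\delta)$. Then
$$
PK-QK=\delta\,\frac{\lambda-1}{\lambda+2}\,(1,-1,0),
\qquad
\lim_{\delta\downarrow0}QK=\frac{(1,1,\lambda)}{\lambda+2}.
$$
For $\lambda>1$, the ratio $\chi^2(PK\|QK)/(\Psi\delta^2)$ therefore tends to $2\lambda/(\lambda+2)$ as $\delta\downarrow0$. This approaches $2$ as $\lambda\to\infty$. ∎
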